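\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremnonr}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Top}{\mathsf{T}}
\newcommand{\Bottom}{\mathsf{B}}
\newcommand{\Eq}{\mathcal{E}}
\newcommand{\Gal}{\mathcal{G}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Bipartite graphs give all Galois groups of flexible bipyramids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gallet, Grasegger, Legersk\'y and Schicho attached a Galois group to each motion of a bipyramid, and proved that exactly two groups occur for non-degenerate motions of pentagonal bipyramids.
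We determine these groups for $n$-gonal bipyramids, for every $n\ge4$.
Up to a permutation of the equatorial edges, they are the cut spaces of the bipartite multigraphs with $n$ edges in which every edge is parallel to another one.
We then keep track of the cyclic order of the edges.
Hexagonal bipyramids have exactly nine groups up to dihedral symmetry.
If degenerate motions are allowed, the cut space of a forest with multiple edges can be placed along the equator in any order; for graphs with cycles this fails.
\end{abstract}

\section{Introduction}

The flexible octahedra found by Bricard \cite{Bricard} are the smallest flexible \emph{$n$-gonal bipyramids}, or \emph{suspensions}.
Such a polyhedron consists of an $n$-cycle, the \emph{equator}, and two \emph{poles} $\Top$ and $\Bottom$ joined to every vertex of the cycle; self-intersections are allowed.
Connelly \cite{Connelly74,Connelly78} studied their flexibility by means of elliptic curves and proved that a flexible bipyramid encloses zero volume.
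Alexandrov and Connelly \cite{AC} used his method to build an example with $n=6$, and Nelson \cite{Nelson} described several families with $n$ even.
More recently, Gallet, Grasegger, Legersk\'y and Schicho \cite{GGLS} turned a flexible pentagonal bipyramid into an embedded flexible polyhedron with $8$ vertices, the least possible number, and Atlason \cite{Atlason} found another one.

The paper \cite{GGLS} also proposes an invariant by which to sort motions.
The squared distance between the poles generates a subfield of the function field of a motion, and the Galois group of this extension is the \emph{Galois group of the motion}.
It is a subgroup of $\Z_2^n$, with one coordinate for each equatorial edge.
A motion is \emph{non-degenerate} if no face is collinear and every non-edge changes its length.
The first main theorem of \cite{GGLS} says that for $n=5$ the groups of non-degenerate motions are, up to dihedral symmetry,
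\[
 \langle(1,1,1,1,1)\rangle\quad\text{and}\quad\langle(1,1,1,1,1),(1,0,1,0,0)\rangle\,.
\]
We know of no such classification for larger $n$.

The \emph{cut space} of a multigraph with edge set $\Eq$ is the subgroup of $\Z_2^{\Eq}$ formed by the sets of all edges between a set of vertices and its complement.
We call a group \emph{admissible} if it is the cut space of a bipartite multigraph in which every edge is parallel to another one.
Our main result is the following (see Proposition~\ref{prop:cut} and Theorem~\ref{thm:main}).

\begin{theoremnonr}
Let $n\ge4$. A subgroup of $\Z_2^n$ is, after a permutation of the coordinates, the Galois group of a non-degenerate motion of an $n$-gonal bipyramid if and only if it is admissible.
In particular, the abstract groups that occur are exactly the groups $\Z_2^r$ with $1\le r\le\lfloor n/2\rfloor$.
\end{theoremnonr}

The simplest admissible groups are the \emph{product groups} $\Gal_\Pi$.
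Here $\Pi$ is a partition of the equatorial edges without singletons, and $\Gal_\Pi$ consists of the vectors that are constant on each part.
These are the cut spaces of forests with multiple edges.
For $n\le7$ there are no other admissible groups; the first new one comes from a $4$-cycle with doubled edges.
We write a product group as a cyclic word, so that the two pentagonal groups are $aaaaa$ and $ababb$.

It is a finer question which placements of an admissible group along the equator occur.
We answer it for $n=6$ and give two results for general $n$ (see Theorems~\ref{thm:products}, \ref{thm:hexagon} and~\ref{thm:count}).

\begin{theoremnonr}
\leavevmode
\begin{enumerate}
\item Up to dihedral symmetry, exactly nine groups occur for non-degenerate motions of hexagonal bipyramids.
\item Every product group $\Gal_\Pi$ is the Galois group of a motion, with no permutation of the coordinates. The motion can be chosen non-degenerate if every diagonal of the equator splits at least two parts of $\Pi$.
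\item For infinitely many $n$ there is a pairing of the equatorial edges such that almost no admissible group with these pairs as parallel classes is the Galois group of a motion, degenerate or not.
\end{enumerate}
\end{theoremnonr}

So the permutation in the main theorem cannot be dropped.
For $n\ge7$ we do not have a full list of the placements that occur.

The necessity of admissibility rests on Connelly's division of the equatorial edges into classes, as recalled in \cite[Section~2]{AC}.
It provides a translation between his technique and the Galois theory of motions, which is asked for in \cite[Section~3]{GGLS}.
Most of our work goes into the converse.
For even $n$ we start from bipyramids of Nelson's type II-OEE \cite{Nelson} and modify them by \emph{folds}, a special case of Atlason's operation of cutting and reflecting \cite{Atlason}.
For odd $n$ we add three edges modelled on the pentagonal bipyramid that is built in \cite{GGLS} from two line-symmetric octahedra.
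The result on product groups uses Ulyanov's proof of Sabidussi's compatibility conjecture \cite{Ulyanov}.

Section~\ref{sec:basics} fixes the notation and gives a formula for the angle by which an equatorial edge turns about the line $\Top\Bottom$.
Section~\ref{sec:galois} proves the main theorem, and Section~\ref{sec:order} deals with the cyclic order.
The appendices contain the proofs of the angle formula and of the colouring result that we borrow.

\section{Basic definitions}
\label{sec:basics}

Throughout, $n\ge4$, the set of equatorial edges is $\Eq$, and $x=|\Top\Bottom|^2$.
An \emph{arc} is a path in the equator, regarded as a set of edges.
A \emph{diagonal} is a pair of non-adjacent equatorial vertices; it cuts the equator into two arcs.

\subsection{Motions}

\begin{definition}
A \emph{motion} is a real-analytic family of realizations of the bipyramid in $\R^3$, parametrized by $x$ in an open interval, in which the edge lengths are constant and no face is collinear.
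It is \emph{non-degenerate} if no diagonal has constant length.
\end{definition}

In \cite{GGLS} a motion is an irreducible curve of configurations.
The Zariski closure of a family as above is such a curve, and every such curve on which $x$ varies and no face is collinear arises in this way.
So the two definitions give the same non-degenerate motions.

The function field $K$ of a motion is generated over $\R$ by the squared distances $d_{ij}$ between vertices and by the oriented volumes $s_e$ of the tetrahedra spanned by $e\in\Eq$ and the poles.
The Galois group of the motion is $\Gal=\mathrm{Gal}(K/\R(x))$.
We shall see that $K=\R(x,(s_e)_{e\in\Eq})$ and $s_e^2\in\R[x]$.
As in \cite{GGLS}, we regard $\Gal$ as a subgroup of $\Z_2^{\Eq}$ by recording which volumes change sign.

\subsection{Types}

The \emph{type} of a point $X$ is the pair $P=(u,w)$ with $u=|X\Top|-|X\Bottom|$ and $w=|X\Top|+|X\Bottom|$.
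The types of the equatorial vertices are constant during a motion.
We put $P^*=(-u,w)$.

Place $\Top=(0,\sqrt x/2)$ and $\Bottom=(0,-\sqrt x/2)$ in $\C\times\R$.
A point $(\zeta,z)$ of type $(u,w)$ satisfies
\begin{equation}\label{eq:coords}
 z=-\frac{uw}{2\sqrt x}\,,\qquad -4x|\zeta|^2=p(x):=(x-u^2)(x-w^2)\,.
\end{equation}
Reflection in the \emph{mid-plane} $z=0$ turns the type $P$ into $P^*$.
If $X,X'$ have types $(u,w)$, $(u',w')$ and $X''$ is the reflection of $X'$, then
\begin{equation}\label{eq:reflect}
 |XX''|^2=|XX'|^2+\frac{uwu'w'}{x}\,.
\end{equation}

For equatorial vertices $i,j$ let $F_{ij}=-4x\,\overline{\zeta_i}\,\zeta_j$.
Then $|F_{ij}|^2=p_ip_j$, and expanding $d_{ij}$ with \eqref{eq:coords} gives
\begin{equation}\label{eq:ReF}
 \re F_{ij}=x^2-\Bigl(\tfrac12(u_i^2+w_i^2+u_j^2+w_j^2)-2d_{ij}\Bigr)x+u_iw_iu_jw_j\,.
\end{equation}
For an edge $e=(i,i+1)$ we have $\im F_e=\pm24\sqrt x\,s_e$.
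If $I$ is the arc from $i$ to $j$, then
\begin{equation}\label{eq:product}
 \prod_{e\in I}F_e=F_{ij}\prod_{v\text{ inner vertex of }I}p_v\,.
\end{equation}
Taking real parts shows that $d_{ij}\in\R(x,(s_e)_e)$, so this field is $K$.

\subsection{Hinges and segments}

A \emph{hinge} $\Lambda$ is a line about which the two poles rotate at fixed positive distances $h$ and $h'$.
We parametrize it so that the point $t$ has squared distances $(t+\delta/2)^2+h^2$ from $\Top$ and $(t-\delta/2)^2+h'^2$ from $\Bottom$.
As the poles rotate, $x$ ranges over $[m,M]$, where
\[
 m=\delta^2+(h-h')^2\,,\qquad M=\delta^2+(h+h')^2\,.
\]
The pair $(m,M)$ is the \emph{class} of the hinge.
By the triangle inequality, every point of the hinge has $u^2\le m<M\le w^2$.
If $(u,w)$ is the type of the point $t$, we put
\[
 Y=x(x-m)(x-M)\,,\qquad \lambda_t(x)=2tx-\delta uw\,,\qquad \varphi_t(x)=\arg\bigl(\lambda_t+\mathrm{i}\sqrt{-Y}\bigr)\in(0,\pi)\,,
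\]
the last for $m<x<M$. We also define the rational function
\[
 \omega_t=\frac{\lambda_t(u^2)}{x-u^2}+\frac{\lambda_t(w^2)}{x-w^2}\,.
\]
The next lemma is proved in Appendix~\ref{app:hinge}.

\begin{lemma}\label{lem:hinge}
For every hinge the following hold.
\begin{enumerate}
\item[(a)] The angle about the axis $\Top\Bottom$ from the point $t$ to the point $t'$ is $\pm(\varphi_{t'}-\varphi_t)$.
\item[(b)] We have $\lambda_t(\xi)^2=Y(\xi)$ for $\xi\in\{u^2,w^2\}$, and
\[
 2\sqrt{-Y}\,\frac{d}{dx}(\varphi_{t'}-\varphi_t)=2(t'-t)+\omega_{t'}-\omega_t\,.
\]
\item[(c)] Where $0<u^2<m$, the curve traced by the hinge in the $(u,w)$-plane has slope $-u\lambda_t(w^2)/\bigl(w\lambda_t(u^2)\bigr)$.
\end{enumerate}
\end{lemma}

Two hinges are \emph{transversal} at a common type if their curves in the $(u,w)$-plane are transversal there.
Exchanging the poles turns $\Lambda$ into the \emph{mirror hinge} $\Lambda^*$.
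This replaces each type $P$ by $P^*$ and does not change the class, $\varphi_t$ or $\omega_t$.
A hinge is \emph{perpendicular} if $\delta=0$.
In that case the points $t$ and $-t$ have the same type, $\varphi_{-t}=\pi-\varphi_t$ and $\omega_{-t}=-\omega_t$.
Any other hinge has exactly one point $Z$ with $u=0$.

A \emph{segment} is an ordered pair of distinct points $t,t'$ of a hinge.
Its \emph{angle} is $\theta=\varphi_{t'}-\varphi_t$, and we attach to it the nonzero rational function
\[
 R=2\sqrt{-Y}\,\frac{d\theta}{dx}=2(t'-t)+\omega_{t'}-\omega_t\,.
\]
The segment between the points $-t$ and $t$ of a perpendicular hinge is called a \emph{loop}.

Every equatorial edge $e$ of a motion lies on a hinge.
We order its two ends so that the angle $\theta_e$ of the resulting segment is the angle by which $e$ turns about the axis when we run along the equator.
We use the word \emph{class} also for the set of all edges with the same pair $(m_e,M_e)$.
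Since $x$ ranges over an interval, $m_e<x<M_f$ for all $e,f\in\Eq$.
If $e=(i,j)$ has length $\ell_e$, the usual formula for the volume of a tetrahedron gives
\begin{equation}\label{eq:volume}
 144\,s_e^2=\ell_e^2(x-m_e)(M_e-x)\,,\qquad \im F_e=\pm2\ell_e\sqrt{-Y_e}\,,\qquad (\re F_e)^2-4\ell_e^2Y_e=p_ip_j\,.
\end{equation}

\begin{remark}\label{rem:glue}
Conversely, take a cyclic sequence of $n$ types and, for any two consecutive ones, a segment whose ends have these types in either order.
Suppose that $\max m_e<\min M_e$ and $\sum\theta_e=0$.
Place the vertices according to \eqref{eq:coords}, increasing $\arg\zeta$ by $\theta_e$ along each edge.
The distance between two points depends only on their types and on the cosine of the angle between them.
So we obtain a motion, and all our examples are built in this way.
\end{remark}

\section{Galois theory for motions}
\label{sec:galois}

We first show that every Galois group is admissible.
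Then we give a test for non-degeneracy, and use it to realize all admissible groups.

\subsection{Only admissible groups occur}

The first two lemmas are, in a different form, due to Connelly; see \cite[Section~2]{AC}.

\begin{lemma}\label{lem:split}
If the sum of the angles of finitely many segments is constant on an interval, then for each class the functions $R$ of the segments in that class sum to zero.
\end{lemma}
\begin{proof}
The derivative of the sum is $\sum_C R_C/(2\sqrt{-Y_C})$, where $R_C\in\R(x)$ is the sum for the class $C$.
No quotient of two different polynomials $Y_C$ is a square in $\R(x)$.
Hence their square roots are linearly independent over $\R(x)$.
\end{proof}

\begin{lemma}\label{lem:class}
Let $C$ be a class of a motion.
Then $|C|\ge2$, and $\prod_{e\in C}F_e$ is a monic real polynomial in $x$.
Every value of $u^2$, and every value of $w^2$, is taken an even number of times at the $2|C|$ ends of the edges in $C$.
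\end{lemma}
\begin{proof}
We have $\sum_{e\in C}R_e=0$ by Lemma~\ref{lem:split}, and each $R_e$ is nonzero, so $|C|\ge2$.
By \eqref{eq:ReF} and \eqref{eq:volume}, the product has the form $A+\mathrm{i}B\sqrt{-Y_C}$ with $A,B\in\R[x]$ and $A$ monic.
Its argument is constant because $\sum_{e\in C}\theta_e$ is.
As $\sqrt{-Y_C}\notin\R(x)$, this forces $B=0$.
Thus $\prod_{(i,j)\in C}p_ip_j=A^2$, and the last claim follows since $u^2<w^2$ for any two ends.
\end{proof}

The \emph{branch graph} $\Gamma$ of a motion has the numbers $m_e$ and $M_e$ as vertices, and one edge from $m_e$ to $M_e$ for each $e\in\Eq$.
It is bipartite, and its parallel classes are the classes of the motion.

\begin{proposition}\label{prop:cut}
The Galois group of a motion is the cut space of its branch graph.
In particular it is admissible, it contains $(1,\dots,1)$, and its order is at most $2^{\lfloor n/2\rfloor}$.
\end{proposition}
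\begin{proof}
By Kummer theory, $\Gal$ is the orthogonal complement in $\Z_2^{\Eq}$ of the space of sets $S\subset\Eq$ for which $\prod_{e\in S}(x-m_e)(M_e-x)$ is a square in $\R(x)$.
Such a set has even degree at every vertex of $\Gamma$.
Conversely, if all degrees are even, then $|S|$ is even because $\Gamma$ is bipartite, so the product is a square.
These sets therefore form the cycle space of $\Gamma$, whose orthogonal complement is the cut space.

By Lemma~\ref{lem:class} each parallel class has at least two edges, so there are at most $\lfloor n/2\rfloor$ of them, and every cut is a union of parallel classes.
The vector $(1,\dots,1)$ is the cut between the two sides of $\Gamma$.
\end{proof}

Two edges are parallel if and only if they have the same coordinate in all cuts.
So the group determines the classes.

\subsection{Diagonals of constant length}

For an arc $I$ and a class $C$, put $R_{I,C}=\sum_{e\in I\cap C}R_e$.
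We call a type $P=(u,w)$ \emph{isolated} in a motion if $0<u^2<m_e$ and $M_e<w^2$ for all $e$, and if no equatorial vertex of a type other than $P$ or $P^*$ has the same value of $u^2$ or of $w^2$.

Let $\Lambda$ be a hinge with a point $t$ of type $P$, and write $\omega_\Lambda=\omega_t$.
If an edge $e$ has an end at this point of $\Lambda$ or $\Lambda^*$, then that end contributes $\pm\omega_\Lambda$ to $R_e$.
The two ends of a loop together contribute $\pm2\omega_\Lambda$.

\begin{lemma}\label{lem:test}
Suppose that the endpoints of an arc $I$ stay at constant distance.
\begin{enumerate}
\item[(a)] There is at most one class $C$ with $R_{I,C}\ne0$.
\item[(b)] Let $P$ be isolated. Suppose that all ends of type $P$ or $P^*$ of edges in $I$ lie on two hinges $\Lambda,\Lambda'$ or their mirrors, and contribute $\mu\,\omega_\Lambda$ and $\mu'\omega_{\Lambda'}$, respectively. Suppose also that $\Lambda$ and $\Lambda'$ have different classes or are transversal at $P$. Then $|\mu|+|\mu'|\le\nu$, where $\nu$ is the number of endpoints of $I$ of type $P$ or $P^*$.
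\end{enumerate}
In \textup{(b)} we allow $\Lambda'$ to be absent, with $\mu'=0$.
\end{lemma}
\begin{proof}
If the endpoints coincide, then $\sum_{e\in I}\theta_e$ is constant and all $R_{I,C}$ vanish by Lemma~\ref{lem:split}.
Otherwise both poles are at fixed distances from the line through the endpoints.
Neither pole lies on this line, since $x$ would then be constant.
So the endpoints form a segment, whose angle is $\sum_{e\in I}\theta_e$ modulo $2\pi$.
By Lemma~\ref{lem:split}, $R_{I,C}$ equals the function $R$ of this segment if $C$ is its class, and vanishes otherwise.
This proves (a).
By Lemma~\ref{lem:hinge}(b), it also shows that for each $C$ and $\xi\in\{u^2,w^2\}$ the residue of $R_{I,C}$ at $\xi$ has absolute value at most $\nu\sqrt{Y_C(\xi)}$.

The residues of $\omega_\Lambda$ are $\pm\sqrt{Y(\xi)}\ne0$, and likewise for $\Lambda'$.
If the classes differ, then at most one of $\mu,\mu'$ is nonzero by (a), and the bound follows.
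If they are equal, then by transversality and Lemma~\ref{lem:hinge}(c) the residues of $\omega_\Lambda$ and $\omega_{\Lambda'}$ are equal at one pole and opposite at the other.
So at one of the two poles the residue of $\mu\,\omega_\Lambda+\mu'\omega_{\Lambda'}$ has absolute value $(|\mu|+|\mu'|)\sqrt{Y(\xi)}$.
\end{proof}

We mostly apply (b) in the following situation.
An inner vertex of $I$ is a \emph{lone corner} if its type $P$ is isolated, no other vertex of $I$ has type $P$ or $P^*$, and the hinges of its two edges have different classes or are transversal at $P$.
Then $|\mu|=|\mu'|=1$ and $\nu=0$.
Hence \emph{the distance between the endpoints of an arc with a lone corner is not constant}.

\subsection{All admissible groups occur}

Fix $0<m<M$.
Put the poles in a plane at distance $\sqrt m$, and let $\Omega$ be the ellipse $w=\sqrt M$, whose foci are the poles.
By the reflection property of the ellipse, every tangent to $\Omega$ is a hinge of class $(m,M)$.
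The tangents at the ends of the major axis are perpendicular hinges, and any other tangent meets the minor axis in its point $Z$.
Away from the major axis, $u$ and $w$ are local coordinates on the plane.

\begin{lemma}\label{lem:polygon}
Let $k\ge3$, and let $(m_1,M_1),\dots,(m_k,M_k)$ be sufficiently close to $(m,M)$.
There are hinges $\Lambda_1,\dots,\Lambda_k$ of these classes and types $P_j=(u_j,w_j)$, indexed modulo $k$, such that:
\begin{enumerate}
\item[(i)] $\Lambda_j$ and $\Lambda_{j+1}$ both contain the type $P_j$ and are transversal there;
\item[(ii)] $0<u_j^2<m_i$ and $M_i<w_j^2$ for all $i,j$;
\item[(iii)] the numbers $u_j^2$ are distinct, and the numbers $w_j$ are distinct and differ from $w(Z_i)$ for every non-perpendicular $\Lambda_i$, where $Z_i$ is its point with $u=0$.
\end{enumerate}
The hinges $\Lambda_2,\dots,\Lambda_k$ are not perpendicular, and we may choose whether $\Lambda_1$ is.
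\end{lemma}
\begin{proof}
The curve traced by a tangent in the $(u,w)$-plane depends analytically on its direction and on the class.
Transversal intersections and strict inequalities persist under small changes.
So we may assume that all classes are equal to $(m,M)$.

Fix a tangent $\Lambda_1$, let the tangents $\Lambda_2,\dots,\Lambda_k$ vary, and let $P_j$ be the type of the point $\Lambda_j\cap\Lambda_{j+1}$.
This point lies outside $\Omega$.
When one of the two tangents moves, the point moves along the other one, and neither $u^2$ nor $w$ is constant on an interval of a tangent.
So for generic tangents the points avoid both axes, which gives (i) and (ii).

Moreover, $u_j^2$ and $w_j$ depend on exactly the variable tangents among $\Lambda_j$ and $\Lambda_{j+1}$.
Since $k\ge3$, these sets of tangents are nonempty and different for different $j$, while $w(Z_i)$ depends only on $\Lambda_i$.
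Hence generic tangents satisfy (iii), except possibly for $w_1\ne w(Z_2)$ and $w_k\ne w(Z_k)$.
These two inequalities hold on the open set where $\Lambda_2$ and $\Lambda_k$ are close to a perpendicular tangent, chosen to be $\Lambda_1$ if $\Lambda_1$ is perpendicular.
Indeed, there $Z_2$ and $Z_k$ are far away while $w_1$ and $w_k$ stay bounded.
\end{proof}

For a non-perpendicular $\Lambda_j$, let $\sigma_j$ be its segment from $P_{j-1}$ to $P_j$, and let $\theta_j$ be the angle of $\sigma_j$.
To \emph{fold} $\sigma_j$ means to replace it by two segments: the one from $P_{j-1}$ to $Z_j$ on $\Lambda_j$, and the one from $Z_j$ to $P_j^*$ on $\Lambda_j^*$.
Their angles sum to $\theta_j$.
By \eqref{eq:reflect}, the distance between the two ends of a fold is not constant.
When we fold a segment in a path, we replace all later segments by their mirrors.
After an even number of folds the path therefore ends at the same type as before.

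\begin{remark}\label{rem:length}
Comparing coefficients of $x^2$ in the last equation of \eqref{eq:volume} gives $m_e+M_e=-\ell_e^2+\alpha+\beta\ell_e^{-2}$, where $\alpha$ and $\beta$ depend only on the types of the ends.
So by changing the length of $\sigma_2$ slightly we obtain a segment $\sigma'$ that joins $P_1$ and $P_2$ and has a new class.
Conditions (ii) and (iii) persist for its hinge.
\end{remark}

\begin{theorem}\label{thm:main}
Let $n\ge4$. Every admissible subgroup of $\Z_2^n$ is, after a permutation of the coordinates, the Galois group of a non-degenerate motion.
\end{theorem}
\begin{proof}
Let the group be the cut space of a bipartite multigraph $\Gamma$ whose parallel classes have size at least two.
Divide each parallel class into \emph{blocks} of size two or three, and let $k$ be the number of blocks.
The number of blocks of size three has the same parity as $n$.

Suppose first that $k\ge3$.
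Label the vertices on one side of $\Gamma$ by distinct numbers close to $m$, and those on the other side by distinct numbers close to $M$.
This gives the $j$-th block a class $(m_j,M_j)$, and we apply Lemma~\ref{lem:polygon}.
We construct a motion that has one edge on $\Lambda_j$ or $\Lambda_j^*$ for each edge of the $j$-th block.
Its branch graph is then $\Gamma$, and Proposition~\ref{prop:cut} applies.
By (ii) and (iii), all the types $P_j$ will be isolated.

\emph{Even $n$.}
Take $\Lambda_1$ non-perpendicular.
Run through $\sigma_1,\dots,\sigma_k$ with angles $\theta_1,\dots,\theta_k$, folding $\sigma_j$ if the $j$-th block has size three.
The number of folds is even, so we are back at the type $P_0=P_k$.
Then run through $\sigma_1,\dots,\sigma_k$ once more, without folds and with angles $-\theta_1,\dots,-\theta_k$.
By Remark~\ref{rem:glue} this gives a motion.

Give the vertices of type $P_j$ or $P_j^*$ the successive positions $0,\dots,2k-1$ modulo $2k$, and give the middle vertices of the folds half-integer positions.
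Every diagonal has an arc whose endpoints differ in position by at most $k$.
If this arc has an inner vertex in an integer position, that vertex is a lone corner.
Otherwise the arc is a fold.
In both cases the length of the diagonal changes.

\emph{Odd $n$.}
Let the first block have size three, and take $\Lambda_1$ perpendicular.
Let $a>0$ and $b>0$ be the parameters on $\Lambda_1$ of the types $P_k$ and $P_1$.
The equator consists of four consecutive pieces:
\begin{itemize}
\item the \emph{forward path} $\sigma_2,\dots,\sigma_k$ from $P_1$ to $P_k$, with angles $\theta_2,\dots,\theta_k$, in which the segments of the blocks of size three are folded (there is an even number of them);
\item the loop on $\Lambda_1$ with angle $\varphi_a-\varphi_{-a}$;
\item the \emph{backward path} $\sigma_k,\dots,\sigma_2$ from $P_k$ to $P_1$, with angles $-\theta_k,\dots,-\theta_2$;
\item two segments on $\Lambda_1$ with angles $\varphi_b-\varphi_a$ and $\varphi_{-a}-\varphi_b$, leading from $P_1$ to a vertex $v$ of type $P_k$ and back to $P_1$.
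\end{itemize}
The angles sum to zero, so we have a motion.
There are three kinds of diagonals.
If both endpoints are on the same path, the arc between them is a fold or has a lone corner.
If one endpoint is $v$, take the arc that runs from $v$ directly into the path containing the other endpoint; its vertex of type $P_1$ is a lone corner.
If the endpoints are on different paths, take the arc through the loop and apply Lemma~\ref{lem:test}(b) with $P=P_k$.
The loop is the only edge of this arc on $\Lambda_1$, so $|\mu|=2$.
But $\nu\le1$, since the two ends of the loop do not form a diagonal.
So the motion is non-degenerate.

\emph{Small cases.}
We can arrange $k\ge3$ unless $n=4$, or $n=5$, or $\Gamma$ has exactly two parallel classes, both of size three.
In these cases the group is a product group.
For $n=5$ the two groups are realized in \cite{GGLS}.
For two classes of sizes $2,2$ or $3,3$, use the construction for even $n$ with $k=2$ and the segments $\sigma_2,\sigma'$ of Remark~\ref{rem:length}.
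Their classes differ, so the same proof applies.

There remains one class of size four.
On a perpendicular tangent to $\Omega$, take $0<a<b$ and the four segments with angles
\[
 \varphi_b-\varphi_{-a}\,,\quad \varphi_b-\varphi_a\,,\quad \varphi_{-b}-\varphi_a\,,\quad \varphi_{-b}-\varphi_{-a}\,.
\]
The angles sum to zero, and the two types alternate along the equator.
For both diagonals, Lemma~\ref{lem:test}(b) applied to the type of the middle vertex has $|\mu|=2$ and $\nu=0$.
So this motion is non-degenerate as well.
\end{proof}

A forest with $r$ parallel classes has cut space $\Z_2^r$.
Together with Proposition~\ref{prop:cut}, this completes the proof of the first theorem in the introduction.

\section{Placing a group along the equator}
\label{sec:order}

From now on the coordinates may not be permuted.

\subsection{Product groups}

We need Ulyanov's four-colouring theorem \cite[Theorem~1.1]{Ulyanov} in the following form.
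It is the case of the Eulerian multigraph obtained by shrinking each block to a point.
His argument is recalled in Appendix~\ref{app:colour}.

\begin{theorem}[Ulyanov]\label{thm:ulyanov}
Let the edges of a cycle be partitioned into blocks of size two or three.
Then its vertices can be coloured with four colours so that adjacent vertices have different colours, and each colour occurs an even number of times at the ends of the edges in each block.
\end{theorem}

A diagonal \emph{splits} a set of equatorial edges if the set meets both of its arcs.

\begin{theorem}\label{thm:products}
Let $\Pi$ be a partition of $\Eq$ without singletons.
Then $\Gal_\Pi$ is the Galois group of a motion in which every diagonal that splits at least two parts of $\Pi$ changes its length.
\end{theorem}
\begin{proof}
A part with at most three edges is declared a block.
List the edges of any larger part in cyclic order as
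\[
 f,\ e_1,\dots,e_r,\ f',\ e'_1,\dots,e'_{r'}\,,\qquad r\ge1\,,\quad r'\in\{r,r+1\}\,.
\]
Form the blocks $\{f,f'\}$ and $\{e_j,e'_j\}$, and add $e'_{r+1}$, if it exists, to $\{e_r,e'_r\}$.
Colour the vertices by Theorem~\ref{thm:ulyanov}.
The two edges of a block of size two then carry the same pair of colours.
The edges of a block of size three carry pairs $ab$, $bc$, $ca$.

Let $\varepsilon_1,\dots,\varepsilon_4$ be the standard basis of $\Z^4$.
We assign to each edge $e$ with colours $a,b$ a vector $v_e=\pm\varepsilon_a\pm\varepsilon_b$ such that, for every part $C$,
\begin{equation}\label{eq:avoid}
 \sum_{e\in C}v_e=0\,,\qquad \sum_{e\in S}v_e\ne0\quad\text{for each nonempty proper cyclic interval $S$ of $C$.}
\end{equation}
If $|C|\le3$, take $\pm(\varepsilon_a-\varepsilon_b)$, or $\varepsilon_a-\varepsilon_b$, $\varepsilon_b-\varepsilon_c$, $\varepsilon_c-\varepsilon_a$.
For a larger part, choose a linear order of the colours.
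If the part has a block of size three, choose the order so that the third colour of this block lies between the two colours of $e_r$.
Put $v_f=-v_{f'}=\varepsilon_a+\varepsilon_b$, where $a,b$ are the colours of $f$.
An edge with colours $c<d$ gets $\varepsilon_d-\varepsilon_c$ if it is some $e_j$, and $\varepsilon_c-\varepsilon_d$ if it is some $e'_j$.
Each block then sums to zero.
If $S$ contains exactly one of $f$ and $f'$, the coordinates of its sum add up to $\pm2$.
Otherwise $S$ or $C\setminus S$ consists only of edges $e_j$ or only of edges $e'_j$.
The linear form that sends each $\varepsilon_c$ to the rank of $c$ has the same sign on all vectors of this set.
This proves \eqref{eq:avoid}.

Give each part $C$ the hinge with $\delta=0$ and $h=h'=h_C$, for distinct numbers $h_C>0$; its class is $(0,4h_C^2)$.
Give the vertices of colour $a$ the type $(0,w_a)$, for distinct numbers $w_a>2\max h_C$.
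On the hinge of $C$ this type occurs at two points $\pm t_a\ne0$, and $\varphi_{\pm t_a}=\pi/2\pm\psi_a$ for a function $\psi_a$.
Hence for $a\ne b$ each of the four functions $\pm\psi_a\pm\psi_b$ is the angle of a segment joining the two types.
For the edge $e$ we take the signs of $v_e$.
By \eqref{eq:avoid} and Remark~\ref{rem:glue} we obtain a motion.
Its branch graph is a star with multiple edges, so its group is $\Gal_\Pi$.

The residue of $R_{I,C}$ at $w_a^2$ is $2t_aw_a^2$ times the $a$-th coordinate of $\sum_{e\in I\cap C}v_e$.
So $R_{I,C}\ne0$ whenever the diagonal of $I$ splits $C$, and Lemma~\ref{lem:test}(a) finishes the proof.
\end{proof}

\subsection{Hexagonal bipyramids}

Non-degeneracy does exclude some product groups.

\begin{lemma}\label{lem:closed}
In a non-degenerate motion, let $I$ be an arc of a diagonal $\{i,j\}$, and suppose that $I$ is a union of classes.
Then $u_j=-u_i\ne0$, and some inner vertex of $I$ has $u=0$.
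If such a vertex is adjacent to one of $i,j$, then it is adjacent to both.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:class} and \eqref{eq:product}, $F_{ij}$ is a quotient of monic real polynomials, and $F_{ij}^2=p_ip_j$.
Since $p_i$ has two distinct roots, $F_{ij}=p_i=p_j$.
Thus $\zeta_i=\zeta_j$, $w_i=w_j$ and $u_i=\pm u_j$.
The two vertices do not coincide, so $u_j=-u_i\ne0$, and they are reflections of each other in the mid-plane.

Now evaluate the polynomial identity \eqref{eq:product} at $x=0$.
As $Y_e(0)=0$ for all $e$, equations \eqref{eq:ReF} and \eqref{eq:volume} give
\[
 -u_i^2w_i^2\prod_v u_v^2w_v^2=u_i^2w_i^2\prod_v u_v^2w_v^2\,,
\]
where $v$ runs over the inner vertices.
So $u_v=0$ for some $v$.
Any such vertex is equidistant from $i$ and $j$, and the last claim follows from non-degeneracy.
\end{proof}

In particular, an arc of three edges is never a class.
For $n=5$ this excludes $aaabb$ and recovers the restriction found in \cite{GGLS}.

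\begin{theorem}\label{thm:hexagon}
Up to dihedral symmetry, the Galois groups of non-degenerate motions of hexagonal bipyramids are the nine product groups
\[
 aaaaaa,\quad aabbbb,\quad ababbb,\quad abbabb,\quad aababb,\quad ababab,\quad aabccb,\quad abacbc,\quad abcabc.
\]
\end{theorem}
\begin{proof}
There are at most three classes, so the group is a product group.
Up to dihedral symmetry there are twelve partitions without singletons: the nine above and $aaabbb$, $aabbcc$, $aabcbc$.
Number the vertices modulo $6$ so that the $j$-th letter stands for the edge $(j-1,j)$.

Lemma~\ref{lem:closed} excludes $aaabbb$.
For $aabbcc$ it gives $u_0=-u_2=u_4=-u_0\ne0$, which is absurd.
For $aabcbc$, applied to the arc $bcbc$, it gives $u_4=0$ and $u_2,u_3,u_5\ne0$.
Then $u^2=0$ occurs exactly once at the ends of the class $b$, contrary to Lemma~\ref{lem:class}.

The construction for even $n$ in Theorem~\ref{thm:main} gives $aaaaaa$, $abbabb$ and $abcabc$ with three blocks of size two.
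With two blocks of size three it gives $aababb$, read backwards.
Theorem~\ref{thm:products} gives $ababab$.
For the other four groups we use Lemma~\ref{lem:polygon} with $k=3$.

Take $\Lambda_1$ non-perpendicular.
Close up the path $Z_1,P_1,P_2,Z_3$ on $\Lambda_1,\Lambda_2,\Lambda_3$ by its reflection in the mid-plane.
This gives $aabccb$ if the three classes are distinct, and $aabbbb$ if only those of $\Lambda_2$ and $\Lambda_3$ agree.
Each of the five diagonals with an endpoint $Z_1$ or $Z_3$ has an arc with a lone corner.
The other four join some $P_i$ to some $P_j^*$, and change their length by \eqref{eq:reflect}.

Finally take $\Lambda_1$ perpendicular.
Let $\tau$ be its loop at $P_1$, and let $\sigma'$ be as in Remark~\ref{rem:length}.
Join vertices $0,\dots,5$ of types $P_2,P_1,P_1,P_2,P_1,P_1$ by the segments $\sigma',\tau,\sigma',\sigma_2,\tau,\sigma_2$, giving the two copies of each segment opposite angles.
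This gives $abacbc$ if $\Lambda_1$ and $\Lambda_2$ have different classes, and $ababbb$ otherwise.
The arcs from $0$ to $3$, from $3$ to $5$ and from $4$ to $0$ each contain one copy of $\tau$ and have at most one endpoint of type $P_1$.
So Lemma~\ref{lem:test}(b) shows that these three diagonals change their length.
Each of the other six has an arc made of one copy of $\sigma'$ and one copy of $\tau$, of $\sigma_2$, or of both.
Such an arc has $R_{I,C}\ne0$ for the class of $\sigma'$ and for some other class, so Lemma~\ref{lem:test}(a) applies.
\end{proof}

\subsection{Graphs with cycles}

Let $n=2k\ge6$, and pair each equatorial edge with the opposite one.
The proof of Theorem~\ref{thm:main} shows that every admissible group with these pairs as classes occurs, with no permutation of the coordinates.
Other pairings behave very differently, because they leave too few parameters.
We count in the manner of \cite{Alon}.

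\begin{theorem}\label{thm:count}
For infinitely many $k$ there is a partition $\Pi$ of the $2k$ equatorial edges into pairs with the following property.
At least $k^{(2-o(1))k}$ admissible groups have the pairs of $\Pi$ as classes, but at most $k^{(1+o(1))k}$ of them are Galois groups of motions.
\end{theorem}
\begin{proof}
The lower bound holds for every $\Pi$.
Let $r=\lfloor k/\log k\rfloor$, and label the edges of a fixed spanning tree of $K_{r,r}$ by $2r-1$ fixed pairs.
Assign the other pairs injectively to the remaining $(r-1)^2$ edges, and double all labelled edges.
There are at least $((r-1)^2-k)^{k-2r}=k^{(2-o(1))k}$ assignments.
They give different cut spaces, since the fundamental cycle of a label determines its edge.

For the upper bound, take connected $4$-regular graphs $X$ whose girth $\gamma$ tends to infinity \cite{ES}.
Let $k$ be the number of vertices of $X$, and fix an Euler tour.
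Regard the edges of $X$ as equatorial vertices, and the passages of the tour through the vertices of $X$ as equatorial edges.
The two passages through a vertex form a pair of $\Pi$.

Consider a motion with these classes.
By Lemma~\ref{lem:class}, the four edges at each vertex of $X$ can be matched so that matched edges have the same value of $|u|$.
Then $|u|$ is constant on each of the resulting closed trails, of which there are at most $2k/\gamma$.
The same holds for $w$.
There are at most $9^k$ choices for the two systems of matchings, and at most $4^k$ choices for the signs of $u$.
Fix these choices.
By \eqref{eq:volume}, all classes are then determined by $D=k+\lfloor4k/\gamma\rfloor$ real parameters, namely the values on the trails and the length of one edge in each pair.

The branch graph is determined by which of the equalities $m_e=m_f$ and $M_e=M_f$ hold.
Each of them is a fixed semialgebraic condition on ten numbers, namely four types and two lengths.
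So the branch graph is determined by the signs of $N=O(k^2)$ polynomials of bounded degree in the parameters.
By \cite{Warren,PR}, any $N\ge D$ real polynomials of degree at most $\Delta$ in $D$ variables have at most $(c\Delta N/D)^D$ sign vectors in $\{-,0,+\}^N$, where $c$ is an absolute constant.
Hence there are at most $36^k\,O(k)^D=k^{(1+o(1))k}$ branch graphs, and Proposition~\ref{prop:cut} concludes the proof.
\end{proof}

\appendix

\section{Equations for a hinge}
\label{app:hinge}

\begin{proof}[Proof of Lemma~\ref{lem:hinge}]
Put $g=h^2-h'^2$. Expanding the distances to the poles gives
\begin{equation}\label{eq:uw}
 uw=2\delta t+g\,,\qquad u^2+w^2=4t^2+m+M-\delta^2\,,\qquad g^2=(m-\delta^2)(M-\delta^2)\,.
\end{equation}
Comparing coefficients, we obtain
\[
 H:=\lambda_t^2-Y=-(x-\delta^2)(x-u^2)(x-w^2)\,.
\]

For fixed $x\in(m,M)$, write the horizontal coordinate of the point $t$ as $\zeta(t)=\zeta_0+t\zeta_1$.
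By \eqref{eq:coords} and \eqref{eq:uw},
\[
 |\zeta_1|^2=1-\frac{\delta^2}{x}>0\,,\qquad
 \re\bigl(\overline{\zeta_1}\zeta(t)\bigr)=\frac12\frac{\partial|\zeta|^2}{\partial t}=\frac{\lambda_t}{2x}\,,\qquad
 4x^2|\zeta_1\zeta(t)|^2=H\,.
\]
Thus $2x\,\overline{\zeta_1}\zeta(t)=\lambda_t\pm\mathrm{i}\sqrt{-Y}$.
The imaginary part of the left side does not depend on $t$, so neither does the sign.
This proves (a).

The first claim of (b) follows from the factorization of $H$.
With primes denoting derivatives in $x$,
\[
 2\sqrt{-Y}\,\varphi_t'=\frac{2\lambda_t'Y-\lambda_tY'}{H}=\lambda_t\frac{H'}{H}-2\lambda_t'=2t+\frac{\lambda_t(\delta^2)}{x-\delta^2}+\omega_t\,.
\]
Since $\lambda_t(\delta^2)=-\delta g$ does not depend on $t$, the second claim follows.

Finally, differentiating \eqref{eq:uw} with respect to $t$ gives
\[
 (w^2-u^2)\frac{dw}{dt}=\frac{2\lambda_t(w^2)}{w}\,,\qquad (w^2-u^2)\frac{du}{dt}=-\frac{2\lambda_t(u^2)}{u}\,,
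\]
which proves (c).
\end{proof}

\section{The four-colouring}
\label{app:colour}

\begin{proof}[Proof of Theorem~\ref{thm:ulyanov}, following \cite{Ulyanov}]
The colours are the elements of $\mathbb{F}_2^2$.
Let $\rho$ be a linear map of $\mathbb{F}_2^2$ of order three.
For each block $A$ choose $y_A\ne0$, and label its edges by $y_A,y_A$ or by $y_A,\rho y_A,\rho^2y_A$.
The labels $y_e$ are nonzero and sum to zero on each block.
Number the edges along the cycle, and colour each vertex by the sum of the labels that precede it.
Adjacent vertices then have different colours.

Let $q(a,b)=ab$, with polar form $\langle\cdot,\cdot\rangle$.
The functions $1,a,b,q$ span all functions on $\mathbb{F}_2^2$, and the first three sum to zero over the ends of each block.
So the parity condition holds for $A$ if and only if $q$ sums to zero over its ends.
This sum equals
\[
 \sum_{e\in A}\Bigl(q(y_e)+\sum_{f<e}\langle y_f,y_e\rangle\Bigr)=q\Bigl(\sum_{e\in A}y_e\Bigr)+Q_A=Q_A\,,\qquad
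 Q_A:=\sum_{e\in A}\ \sum_{f<e,\ f\notin A}\langle y_f,y_e\rangle\,.
\]
The $Q_A$ are quadratic in the vectors $y_A$, and $\sum_AQ_A=0$ identically because each block sums to zero.

Now allow $y_A=0$.
For a nonempty set $S$ of blocks, put $y_A=0$ for $A\notin S$.
The system $Q_A=0$ then reduces to $|S|-1$ quadratic equations in $2|S|$ variables.
By the Chevalley--Warning theorem it has an even number of solutions.
For $S=\emptyset$ it has exactly one.
By inclusion--exclusion, the number of solutions with all $y_A\ne0$ is odd, hence positive.
\end{proof}

\end{document}
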